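\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor*}{Corollary}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Pic{\operatorname{Pic}}

\begin{document}
\title{The Andreotti--Mayer loci are distinct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $g$ and $k$ with $0\leq k\leq g-2$, we construct a principally polarized abelian variety of dimension $g$ whose theta divisor has a singular locus of dimension exactly $k$. The Andreotti--Mayer loci $N_{g,k}$ are therefore pairwise distinct, which answers a question of Ciliberto--van der Geer and Grushevsky. We also find irreducible components of $N_{g,k}$ whenever $k\geq 1$ and $g-k\geq 4$ is even.
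\end{abstract}
\maketitle

\section*{Introduction}
Let $\mathcal{A}_g$ be the moduli space of complex principally polarized abelian varieties (p.p.a.v.) of dimension $g\geq 2$. The \emph{Andreotti--Mayer locus} $N_{g,k}\subset \mathcal{A}_g$ consists of the p.p.a.v.\ $(A,\Theta)$ with $\dim\Sing\Theta\geq k$. These closed subsets form a decreasing chain, ending with $N_{g,g-1}=\varnothing$. Ciliberto and van der Geer asked whether the inclusions are strict (\cite[Problem 2.6]{CG1}, with a slightly different convention). In Grushevsky's formulation \cite[Open Problem 5]{G}, the question is whether $N_{g,k}$ can equal $N_{g,k+1}$. In other words: does every integer between $0$ and $g-2$ occur as the dimension of $\Sing\Theta$?

The value $0$ occurs \cite{M}. So do the values $g-2$, $g-3$, $g-4$ and $g-6$, which are given by products, hyperelliptic Jacobians, other Jacobians \cite{AM} and general Prym varieties \cite{D2}. The first two of these values characterize the varieties in question (\cite{EL}; \cite{HJ,KMPS}). The closest work to ours is that of Debarre \cite{D1}. He showed that a p.p.a.v.\ containing two complementary abelian subvarieties of degree $d$ and dimension $\geq d$ lies in $N_{g,g-2d}$, and he obtained in this way irreducible components of $N_{g,g-4}$, $N_{g,g-6}$ and $N_{g,g-8}$. To go further, one has to bound the singular locus from above for arbitrary $d$, and to find a source of singular loci of odd codimension.

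We do both by adding a rational matrix of rank one to the period matrix of a product. The theta function then becomes a sum of $d$ products, with Gauss sums as coefficients, and its singularities can be located. The results are as follows.

\smallskip
$\bullet$ Let $d\geq 2$ and $g\geq 2d$. If a period matrix has general diagonal entries, and all its other entries are equal to $1/d$, then $\dim\Sing\Theta=g-2d$.

$\bullet$ Let $d\geq 3$ and $g\geq 2d-1$. Replacing two of the elliptic factors by an abelian surface, in which the theta divisor is tangent to its translate by a point of order $d$, gives a p.p.a.v.\ with $\dim\Sing\Theta=g-2d+1$.

$\bullet$ For every $d\geq 2$ and $g>2d$, Debarre's loci of type $(1,\ldots,1,d)$ are irreducible components of $N_{g,g-2d}$ (Theorem \ref{comp}).

\smallskip
It follows from the first two statements that
\[N_{g,0}\supsetneq N_{g,1}\supsetneq\cdots\supsetneq N_{g,g-2}\supsetneq N_{g,g-1}\]
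for every $g$ (Theorem \ref{main}).

\section{The construction}
\subsection{Theta functions and Gauss sums}
For $\Omega$ in the Siegel space $\HH_g$, the theta divisor of $A_\Omega:=\C^g/(\Z^g+\Omega\Z^g)$ is the zero locus of
\[\theta(\Omega,z)=\sum_{m\in\Z^g}e^{\pi i\,{}^tm\Omega m+2\pi i\,{}^tmz}\ .\]
We fix an integer $d\geq 2$ and put $\zeta:=e^{2\pi i/d}$. The indices $j,l,h$ always run over $\Z/d$. We will use the following classical decomposition.

\begin{lem}\label{gauss}
There are nonzero constants $\gamma_j$, depending only on $d$, with the following property. Let $\tau\in\HH_g$, $v\in\Z^g$, and $\Omega:=\tau+\frac{d+1}{d}\,v\,{}^tv$. Then
\[\theta(\Omega,z)=\sum_{j}\gamma_j\,\theta\Bigl(\tau,z+\frac{j}{d}\,v\Bigr)\ .\]
\end{lem}
\begin{proof}
The function $f(r):=e^{\pi i(d+1)r^2/d}$ on $\Z$ has period $d$, so we can write $f(r)=\sum_j\gamma_j\zeta^{jr}$. The term of index $m$ in $\theta(\Omega,z)$ is that of $\theta(\tau,z)$ multiplied by $f({}^tvm)$, which gives the formula. Since $f(r+h)\overline{f(r)}=f(h)\zeta^{rh}$, we have
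\[d^2|\gamma_j|^2=\sum_h f(h)\zeta^{-jh}\sum_{r\in\Z/d}\zeta^{rh}=d\ .\qedhere\]
\end{proof}

\subsection{Tangent translates}
\begin{lem}\label{surf}
Assume $d\geq 3$. There exist a principally polarized abelian surface $(S,C)$, with $C$ smooth, and a point $\alpha\in S$ of order $d$, such that $C$ is tangent to $C+\alpha$ and no three of the curves $C+j\alpha$ have a common point.
\end{lem}
\begin{proof}
Let $(E,o)$ be an elliptic curve and $e\in E$ a point of order $d$. Let $\pi:C\to E$ be the double cover branched at $e$ and $-e$, defined by the square root $\mathcal{O}_E(o)$ of the branch divisor. Then $C$ has genus $2$ and $K_C\sim\pi^*o$. Since $\pi$ is ramified, $\pi^*$ embeds $E$ into $S:=JC$, as a curve of degree $2$ for the principal polarization \cite[11.4.3 and 12.3.1]{BL}. We put $\alpha:=\pi^*(e-o)$. A coset of $\pi^*E$ meets $C$ in at most two points, so no point lies on three of the curves $C+j\alpha$.

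Write $\pi^*e=2p$, so that $K_C+\alpha\sim 2p$, and view $C$ in $\Pic^1(C)$. If $x\sim y+\alpha$ with $x,y\in C$, then $x+\iota y\sim 2p$, where $\iota$ is the hyperelliptic involution. As $\alpha\neq 0$ we have $h^0(2p)=1$, hence $x=p$. Thus $C$ and $C+\alpha$ meet only at $p$; they are tangent there because $C^2=2$.
\end{proof}

Choosing a suitable symplectic basis, we write $S=A_\sigma$ with $\sigma\in\HH_2$ and $\alpha=(1/d,0)$. For $u\in\C^2$ we put
\[s_j(u):=\theta\bigl(\sigma,u+(j/d,0)\bigr)\ ,\]
and we denote by $C_j$ the zero locus of $s_j$. The differential $ds_j$ does not vanish on $C_j$, no point lies on three of these curves, and $C_0$ is tangent to $C_1$. Since $C^2=2$, at any point of tangency of $C_j$ and $C_l$ there are local coordinates $(x,y)$ such that
\begin{equation}\label{loc}
C_j=\{y=0\}\ ,\qquad C_l=\{y=x^2\}\ .
\end{equation}

\subsection{The examples}\label{ex}
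Let $\tau_1,\ldots,\tau_n\in\HH_1$. For $1\leq a\leq n$ we put
\[\vartheta_{aj}(z_a):=\theta(\tau_a,z_a+j/d)\ .\]
This function has simple zeros, at the points of $\frac{1+\tau_a}{2}-\frac{j}{d}+\Z+\tau_a\Z$. For fixed $a$, no two of the $\vartheta_{aj}$ have a common zero, and their Fourier expansions show that they are linearly independent.

We apply Lemma \ref{gauss} in two situations:

\smallskip
$\bullet$ The \emph{even case}: $d\geq 2$, $g=n\geq 2d$, $\tau=\diag(\tau_1,\ldots,\tau_n)$, $v=(1,\ldots,1)$.

$\bullet$ The \emph{odd case}: $d\geq 3$, $g=n+2\geq 2d-1$, $\tau=\sigma\oplus\diag(\tau_1,\ldots,\tau_n)$, $v=(1,0,1,\ldots,1)$.

\smallskip
\noindent In the odd case we write points of $\C^g$ as $(u,z)$, with $u\in\C^2$ and $z\in\C^n$. In the even case we use the same notation, with the convention that $u$ is absent and $s_j=1$. The theta function of $A_\Omega$ is then
\[F=\sum_j w_j\ ,\qquad\text{where}\quad w_j(u,z):=\gamma_j\,s_j(u)\prod_{a=1}^n\vartheta_{aj}(z_a)\ .\]
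Let $\Sigma:=\{F=dF=0\}$ be its singular locus. We call \emph{base locus} the set $Z$ where all the $w_j$ vanish.

A translation by $\Z^g+d\tau\Z^g$ multiplies all the $w_j$ by the same invertible function. We can therefore view $\Sigma$ and $Z$ either in $\C^g$ or in the abelian variety
\[X:=\C^g/(\Z^g+d\tau\Z^g)=S'\times E_1\times\cdots\times E_n\ ,\]
where $S':=A_{d\sigma}$ (absent in the even case) and $E_a:=A_{d\tau_a}$. The identity of $\C^g$ induces an isogeny $X\to A_\Omega$, and $\Sigma$ is the inverse image of $\Sing\Theta$.

\section{Singularities in the base locus}
Given a point $(u,z)$, we let $m_j$ be the number of indices $a$ with $\vartheta_{aj}(z_a)=0$, and $I$ the set of $j$ with $s_j(u)=0$; thus $|I|\leq 2$. The multiplicity $\mu_j$ of $w_j$ at this point is $m_j+1$ if $j\in I$, and $m_j$ otherwise.

\begin{prop}\label{in}
A point of $Z$ belongs to $\Sigma$ if and only if one of the following holds:

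$a)$ $\mu_j\geq 2$ for all $j$;

$b)$ $u$ is a point of tangency of two curves $C_j$ and $C_l$, we have $m_j=m_l=0$ and $m_h\geq 2$ for $h\neq j,l$, and $dw_j+dw_l=0$.

\noindent The dimension of $\Sigma\cap Z$ is $g-2d$ in the even case, and $g-2d+1$ in the odd case.
\end{prop}
\begin{proof}
At a point of $Z$, the differential $dF$ is the sum of the $dw_j$ with $\mu_j=1$. Each of these is a nonzero multiple either of $dz_a$, for an index $a$ with $\vartheta_{aj}(z_a)=0$, or of $ds_j$. A given $dz_a$ arises from at most one $j$, so terms of the first kind cannot cancel. There are at most two terms of the second kind. Thus $dF=0$ if and only if there is no term at all, or there are exactly two, of the second kind, with sum $0$. These are the cases $a)$ and $b)$.

If we prescribe $I$ and the $m_j$, then $u$ lies in a subset of codimension $|I|$, and $\sum m_j$ of the coordinates $z_a$ lie in discrete sets. Hence the points of type $a)$ form a set of codimension $\geq 2d$. In the even case equality holds: since $n\geq 2d$, we can assign two indices $a$ to each $j$, and fix the corresponding $z_a$ at zeros of $\vartheta_{aj}$.

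Now consider the points of type $b)$, in the odd case. We fix a point of tangency $u$ of $C_j$ and $C_l$; there is at least one. We also fix $2d-4$ of the coordinates $z_a$, namely two at zeros of $\vartheta_{ah}$ for each $h\neq j,l$. In $X$ there are finitely many such choices, and each leaves $n-2d+4\geq 1$ coordinates free. The condition $dw_j+dw_l=0$ reads
\[\prod_{a=1}^n\frac{\vartheta_{aj}(z_a)}{\vartheta_{al}(z_a)}=\lambda\ ,\]
where $\lambda\in\C^*$ depends only on $u$. The fixed coordinates contribute a nonzero constant to the product. Each free coordinate contributes a nonconstant meromorphic function on $E_a$, which takes every value. The equation therefore defines a nonempty hypersurface in the open set where $m_j=m_l=0$. Its dimension is $n-2d+3=g-2d+1$.
\end{proof}

\section{Singularities outside the base locus}
\subsection{Degenerating one factor}
We keep $\sigma,\tau_2,\ldots,\tau_n$ fixed and take $\tau_1=it$, where $t>0$ runs through a sequence tending to $0$. The dependence on $t$ is left implicit. We write $f\asymp f'$ if $f/f'$ and $f'/f$ are bounded for $t$ small.

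\begin{lem}\label{asym}
Suppose that $z_1$ tends to a real number $r$. Let $r_j\in(-\frac12,\frac12]$ be congruent to $r+\frac{j}{d}$ modulo $\Z$, and put $c_j:=\gamma_j\vartheta_{1j}(z_1)$, $c'_j:=\gamma_j\vartheta'_{1j}(z_1)$.

$a)$ If $r_j\neq\frac12$, then $t\log|c_j|\to-\pi r_j^2$ and $t\,c'_j/c_j\to-2\pi r_j$.

$b)$ If $r_h=\frac12$, then $c_h$ and $c'_h$ are $o(c_j)$ for every $j\neq h$.

$c)$ If $c_j\asymp c_l$ with $j\neq l$, then $r_l=-r_j$ and $0<|r_j|<\frac12$.
\end{lem}
\begin{proof}
Poisson summation gives
\[\vartheta_{1j}(z_1)=t^{-1/2}\sum_{m\in\Z}e^{-\pi(z_1+j/d-m)^2/t}\ .\]
If $r_j\neq\frac12$, there is a unique integer $m$ closest to $r+j/d$. The sum of the other terms, and its derivative, are $O(e^{-\varepsilon/t})$ times the term of index $m$, for some $\varepsilon>0$. This gives $a)$. If $r_h=\frac12$, the same series gives $\limsup t\log(|c_h|+|c'_h|)\leq-\pi/4$. Since the $r_j$ are distinct, this and $a)$ imply $b)$; then $a)$ and $b)$ imply $c)$.
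\end{proof}

In particular no three of the $c_j$ have the same order of magnitude. We use this, as one does in tropical geometry, to determine which terms of $F$ can be dominant at a singular point.

\begin{lem}\label{limit}
Suppose that for each $t$ in our sequence we are given a point $(u,z)\in\Sigma\smallsetminus Z$. Then we are in the odd case, and along a subsequence:

$a)$ $u$ converges in $S'$ to a point of tangency of two curves $C_j$ and $C_l$;

$b)$ for $1\leq a\leq n$, the distance from $z_a$ to the zeros of $\vartheta_{aj}\vartheta_{al}$ is bounded below by a positive constant;

$c)$ $F$ has multiplicity $2$ at $(u,z)$.
\end{lem}
\begin{proof}
Translating by periods, we may assume that $(u,z)$ is bounded and that $|\operatorname{Im}z_1|\leq dt$. Passing to a subsequence, we may assume that $(u,z)$ converges. The limit of $z_1$ is then real, and we use the notation of Lemma \ref{asym}. Let $u_0$ be the limit of $u$. We write
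\[w_j=c_j\,p_j\,s_j(u)\ ,\qquad p_j:=\prod_{a\geq 2}\vartheta_{aj}(z_a)\ ;\]
the factors $p_j$ and $s_j(u)$ are bounded. The number $M:=\max_j|w_j|$ is nonzero because $(u,z)\notin Z$, and we may assume that each $w_j/M$ has a limit $\omega_j$. These limits are not all zero, and $\sum\omega_j=0$ since $F=0$. Thus the set $J:=\{j\mid\omega_j\neq 0\}$ has at least two elements.

\smallskip
\emph{Step 1: for $j\in J$ and $a\geq 2$, the limit of $\vartheta_{aj}(z_a)$ is nonzero. In particular $p_j\asymp 1$.}

Suppose the limit is zero. Then $\vartheta_{ah}(z_a)$ has a nonzero limit for $h\neq j$. Moreover $\vartheta_{aj}(z_a)\neq 0$ for $t$ small, because $\omega_j\neq 0$. So we can write
\[0=\frac1M\,\frac{\partial F}{\partial z_a}=\sum_h\frac{w_h}{M}\,\frac{\vartheta'_{ah}(z_a)}{\vartheta_{ah}(z_a)}\ .\]
The term of index $j$ tends to infinity and the others are bounded, a contradiction.

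\smallskip
\emph{Step 2: there exists $j\in J$ with $s_j(u_0)=0$. In particular we are in the odd case.}

Otherwise Step 1 gives $c_j\asymp M$ for all $j\in J$. By Lemma \ref{asym} $c)$, the set $J$ has exactly two elements $j,l$, with $r_l=-r_j$ and $0<|r_j|<\frac12$; moreover $\omega_l=-\omega_j$. Consider the equation
\[0=\frac tM\,\frac{\partial F}{\partial z_1}=\sum_h\frac{t\,c'_h\,p_h\,s_h(u)}{M}\ .\]
If $r_h\neq\frac12$, the term of index $h$ is $(w_h/M)(t\,c'_h/c_h)$, and tends to $-2\pi\omega_hr_h$. If $r_h=\frac12$ it tends to $0$, by Lemma \ref{asym} $b)$ and the relation $c_j\asymp M$. Thus the sum tends to $-4\pi\omega_jr_j\neq 0$, a contradiction.

\smallskip
\emph{Step 3: conclusion.}

Let $j$ be as in Step 2. Since $M\asymp w_j$ and $s_j(u)\to 0$, we have $M=o(c_jp_j)$. For every $h$ with $s_h(u_0)\neq 0$ it follows that
\begin{equation}\label{small}
c_hp_h=O(M)=o(c_jp_j)\ .
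\end{equation}
The vanishing of the derivatives of $F$ with respect to $u$ means that $\sum_hc_hp_h\,ds_h=0$. As $ds_j(u_0)\neq 0$, there must be a second index $l$ with $s_l(u_0)=0$. There is no third one, so
\[ds_j+\frac{c_lp_l}{c_jp_j}\,ds_l\longrightarrow 0\ .\]
Hence $C_j$ and $C_l$ are tangent at $u_0$, which is $a)$, and $c_lp_l\asymp c_jp_j$.

Take coordinates at $u_0$ as in (\ref{loc}), and let $\xi:=x\,\partial_x+2y\,\partial_y$. The function $\xi s_h/s_h$ is holomorphic near $u_0$; its value at $u_0$ is $2$ for $h=j,l$, and $0$ otherwise. In the limit, the equation $\xi F/M=0$ becomes $\omega_j+\omega_l=0$. Therefore $l\in J$, and Step 1 gives $b)$ for $a\geq 2$. It also gives $p_l\asymp p_j$, hence $c_l\asymp c_j$, so that $r_j$ and $r_l$ are different from $\frac12$ by Lemma \ref{asym} $c)$. The zeros of $\vartheta_{1h}$ have real part in $\frac12-\frac hd+\Z$, so this proves $b)$ for $a=1$.

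Finally, $\partial_x^2s_j$ vanishes at $u_0$ while $\partial_x^2s_l$ does not. Together with (\ref{small}) this gives $\partial_x^2F\asymp c_lp_l$, whence $c)$.
\end{proof}

\subsection{The dimension of the singular locus}
\begin{prop}\label{out}
Let $\tau_1=it$ with $t>0$ small enough. In the even case $\Sigma$ is contained in $Z$. In the odd case $\Sigma\smallsetminus Z$ is a finite subset of $X$, and consists of double points.
\end{prop}
\begin{proof}
Everything but the finiteness follows directly from Lemma \ref{limit}. Suppose that $\Sigma\smallsetminus Z$ is infinite for a sequence of values of $t$ tending to $0$. For each of them $\Sigma$ contains an irreducible complete curve $\Gamma$ which is not contained in $Z$.

Choose disjoint closed coordinate balls in $S'$ around the points of tangency, which are finite in number. By Lemma \ref{limit} $a)$, for $t$ small the projection of $\Gamma\smallsetminus Z$ to $S'$ lies in the union of these balls. The same is then true for $\Gamma$, so its projection is a single point. Along a subsequence, this point converges to a point of tangency of two curves $C_j$ and $C_l$, and $\Gamma$ maps onto $E_a$ for some fixed $a$. We can then choose on $\Gamma\smallsetminus Z$ a point whose coordinate $z_a$ is at distance at most $t$ from a zero of $\vartheta_{aj}$. This contradicts Lemma \ref{limit} $b)$.
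\end{proof}

\begin{thm}\label{main}
Let $0\leq k\leq g-2$. There exists a p.p.a.v.\ $(A,\Theta)$ of dimension $g$ with $\dim\Sing\Theta=k$. Equivalently, $N_{g,k}\neq N_{g,k+1}$.
\end{thm}
\begin{proof}
For $g-k=2$ we take a product of elliptic curves, and for $g-k=3$ a hyperelliptic Jacobian. If $g-k=2d$ with $d\geq 2$ we use the even case of (\ref{ex}), and if $g-k=2d-1$ with $d\geq 3$ the odd case. For $\tau_1=it$ with $t$ small, Propositions \ref{in} and \ref{out} give $\dim\Sing\Theta=k$.
\end{proof}

Proposition \ref{in} holds for all $\tau_1,\ldots,\tau_n$. By semicontinuity, the equality $\dim\Sing\Theta=k$ therefore holds for general values of these parameters, as stated in the Introduction. (The matrix considered there differs from $\Omega$ by an integral symmetric matrix, so it defines the same p.p.a.v.)

\section{Irreducible components}
\subsection{Reminder on the heat equation}\label{heat}
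Let $\mathcal{S}\subset\HH_g\times\C^g$ be the set of pairs $(\Omega,z)$ such that $\theta(\Omega,\cdot)$ vanishes to order $\geq 2$ at $z$. Modulo periods, it is proper over $\HH_g$. For $(\Omega,z)\in\mathcal{S}$, let $Q_z$ be the quadratic term of $\theta(\Omega,\cdot)$ at $z$. The heat equation
\[\frac{\partial^2\theta}{\partial z_a\partial z_b}=2\pi i\,(1+\delta_{ab})\,\frac{\partial\theta}{\partial\Omega_{ab}}\]
identifies $Q_z$ with the differential of $\theta$ with respect to $\Omega$. Suppose that $\mathcal{S}$ has a holomorphic section $\Omega\mapsto z(\Omega)$ over a submanifold of $\HH_g$. Differentiating the equation $\theta(\Omega,z(\Omega))=0$ shows that $Q_{z(\Omega)}$ is conormal to this submanifold. We will use this to bound the dimension of a component, following the method of Andreotti--Mayer \cite{AM} and Debarre \cite{D1}.

\subsection{Debarre's loci}
Let $g=g'+g''$ with $d\leq g'\leq g''$, and let $v=(v',v'')=(1,\ldots,1)$. The matrices
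\[(\tau'\oplus\tau'')+\frac{d+1}{d}\,v\,{}^tv\qquad(\tau'\in\HH_{g'},\ \tau''\in\HH_{g''})\]
form a closed connected submanifold $H$ of $\HH_g$, of codimension $g'g''$. For $\Omega\in H$, the subspaces $\C^{g'}$ and $\C^{g''}$ give complementary abelian subvarieties of $A_\Omega$, with polarizations of type $(1,\ldots,1,d)$. The image of $H$ in $\mathcal{A}_g$ is one of the loci introduced in \cite{D1}.

By Lemma \ref{gauss}, on $H\times\C^g$ we have $\theta=\sum_j\gamma_jf'_jf''_j$, where
\[f'_j:=\theta(\tau',z'+jv'/d)\ ,\qquad f''_j:=\theta(\tau'',z''+jv''/d)\ .\]
The common zero locus $\mathcal{F}\subset H\times\C^g$ of these $2d$ functions is contained in $\mathcal{S}$. The $f'_j$ define $d\leq g'$ ample divisors on $A_{\tau'}$, and similarly for the $f''_j$. Hence the fibres of $\mathcal{F}$ are nonempty, of dimension $\geq g-2d$, and $H$ maps into $N_{g,g-2d}$. This is Debarre's observation.

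\begin{thm}\label{comp}
Let $2\leq d\leq g'\leq g''$, with $g=g'+g''>2d$. The image of $H$ in $\mathcal{A}_g$ is an irreducible component of $N_{g,g-2d}$, of codimension $g'g''$, and is not contained in $N_{g,g-2d+1}$.
\end{thm}
\begin{proof}
Put $k:=g-2d\geq 1$. Let $\Omega_0\in H$ be the matrix of the even case, with $\tau_1=it$ and $t$ small. By Propositions \ref{in} and \ref{out}, the fibre $\Sigma$ of $\mathcal{S}$ over $\Omega_0$ is a union of affine subspaces of dimension $k$; this proves the last assertion.

We call these subspaces \emph{flats}. A flat is obtained by choosing $2d$ distinct indices, $a_j<b_j$ for $j\in\Z/d$, and fixing $z_{a_j}$ and $z_{b_j}$ at zeros of $\vartheta_{a_jj}$ and $\vartheta_{b_jj}$. The other $k$ indices will be called \emph{free}. At a point $z$ of the flat we have
\begin{equation}\label{quad}
Q_z=\sum_j\lambda_j\Bigl(\prod_{a\ \mathrm{free}}\vartheta_{aj}(z_a)\Bigr)\,dz_{a_j}dz_{b_j}\ ,
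\end{equation}
with nonzero constants $\lambda_j$. Since $k\geq 1$, the $d$ products are linearly independent functions on the flat (\ref{ex}). So the $Q_z$ span the same space as the $d$ monomials $dz_{a_j}dz_{b_j}$.

Consider the germ at $\Omega_0$ of the inverse image of $N_{g,k}$ in $\HH_g$, and let $N$ be an irreducible component of this germ containing the germ of $H$. It suffices to prove that $N$ has codimension $\geq g'g''$. We replace $N$ and $H$ by small irreducible representatives, with $H\subset N$, over which all fibres of $\mathcal{S}$ have dimension $k$. Working modulo periods, we choose an irreducible component $W$ of $\mathcal{S}_{|N}$ of dimension $\dim N+k$. It maps onto $N$, with fibres of pure dimension $k$. In the same way $W_{|H}$ has an irreducible component $W'$ which maps onto $H$, with fibres of pure dimension $k$. The fibre of $W'$ over $\Omega_0$ is thus a nonempty union of flats, which we call \emph{good}.

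\smallskip
\emph{Step 1: a good flat satisfies $a_j\leq g'<b_j$ for all $j$, and $W'$ coincides with $\mathcal{F}$ near a general point of it.}

There is a local section over $H$ through a general point of $W'$. By (\ref{heat}) and continuity, $Q_z$ is conormal to $H$ at every point of $W'$; that is, it involves only the monomials $dz_adz_b$ with $a\leq g'<b$. The first assertion now follows from (\ref{quad}), and it implies that the flat lies in $\mathcal{F}$. At a general point of the flat $Q_z$ has rank $2d$, so near this point $\mathcal{S}_{|H}$ is contained in a submanifold of dimension $\dim H+k$. Both $W'$ and $\mathcal{F}$ have at least this dimension there, so both coincide with this submanifold.

\smallskip
\emph{Step 2: given a good flat and a free index $c\leq g'$, replacing one of the $a_j$ by $c$ gives a good flat. The same holds for the $b_j$ and a free index $c>g'$.}

By symmetry we consider the first case. Let $z$ be a point of the given flat such that $\vartheta_{cj}(z_c)=0$, the other free coordinates being general. At $(\Omega_0,z)$, the differentials with respect to $z$ of the $2d-1$ equations of $\mathcal{F}$ other than $f'_j$ are linearly independent. That of $f'_j$ vanishes, but the heat equation gives
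\[2\pi i\,\frac{\partial f'_j}{\partial\tau'_{a_jc}}=\frac{\partial^2f'_j}{\partial z_{a_j}\partial z_c}\neq 0\ .\]
So $(\Omega_0,z)$ has a connected smooth neighbourhood in $\mathcal{F}$. By Step 1, $W'$ contains a nonempty open subset of this neighbourhood, hence all of it. In particular it contains the flat through $z$ in which $z_c$ is fixed and $z_{a_j}$ is free.

\smallskip
\emph{Step 3: the $Q_z$, for $z$ in the good flats, span a space of dimension $g'g''$.}

Let $a\leq g'<b$. We start from a good flat and apply Step 2. If $a$ is free we replace $a_0$ by $a$, so we can assume $a=a_j$ for some $j$. If $b=b_l$ with $l\neq j$, we replace $b_l$ by a free index $>g'$; there is one since $g''>d$. If $b$ is free, we replace $b_j$ by $b$. We reach a good flat with $(a_j,b_j)=(a,b)$, so the span contains $dz_adz_b$.

\smallskip
We can now choose points $z^{(s)}$, for $1\leq s\leq g'g''$, each of them general in a good flat, such that the $Q_{z^{(s)}}$ are linearly independent. Cut the germ of $W$ at $(\Omega_0,z^{(s)})$ by fixing the $k$ free coordinates. The result has dimension $\geq\dim N$, and its fibre over $\Omega_0$ is a point. It is therefore finite over the irreducible germ $N$, and maps onto it. Consequently, near a general point of $N$ close to $\Omega_0$, there are holomorphic sections $z^{(s)}(\Omega)$ of $\mathcal{S}$ over $N$ with values close to $z^{(s)}$. The forms $Q_{z^{(s)}(\Omega)}$ are still independent, and they are conormal to $N$ by (\ref{heat}). Hence $N$ has codimension $\geq g'g''$.
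\end{proof}

\section{Complements}
\subsection{Higher multiplicities}
Let $\Sing_m\Theta$ be the set of points of multiplicity $\geq m$ of $\Theta$. By a theorem of Koll\'ar its dimension is at most $g-m$. The conditions $\dim\Sing_m\Theta\geq k$ define the generalized Andreotti--Mayer loci (see \cite{GH} for both). For fixed $m$ these loci are also distinct:

\begin{cor*}
Let $m\geq 2$ and $0\leq k\leq g-m$. There exists a p.p.a.v.\ of dimension $g$ with $\dim\Sing_m\Theta=k$.
\end{cor*}
\begin{proof}
Let $(A,\Theta)$ be the p.p.a.v.\ of dimension $g-m+2$ with $\dim\Sing\Theta=k$ used in the proof of Theorem \ref{main}. We claim that for $\mu\geq 3$ the set $\Sing_\mu\Theta$ is empty or of dimension $\leq k-\mu+2$. This is clear for a product of elliptic curves, and for a hyperelliptic Jacobian it holds because $\Sing_\mu\Theta$ has codimension $\geq 2\mu-1$.

Consider the other cases. The singular points outside $Z$ are double (Proposition \ref{out}). So are the points of type $b)$, since $\partial_x^2F\neq 0$ there in the coordinates (\ref{loc}). At a point of type $a)$, the leading form of each $w_j$ is divisible by a coordinate $dz_a$ which occurs in no other one, so the multiplicity of $F$ is $\min_j\mu_j$. The count in Proposition \ref{in} then shows that $\Sing_\mu\Theta$ has codimension $\geq\mu d\geq 2d+\mu-2$, which proves the claim.

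Now take the product of $A$ with $m-2$ elliptic curves. The points of multiplicity $\geq m$ of its theta divisor form a set of dimension $\max(\dim\Sing_\mu\Theta+\mu-2)$, where the maximum is over the $\mu$ with $2\leq\mu\leq m$ and $\Sing_\mu\Theta\neq\varnothing$. By the claim this is $k$.
\end{proof}

\subsection{Simple abelian varieties}
The p.p.a.v.\ of Theorem \ref{main} are indecomposable for $k\leq g-3$, since the theta divisor of a product is singular in dimension $g-2$. Those constructed in (\ref{ex}) are however isogenous to products of elliptic curves. Our method does not tell which dimensions of $\Sing\Theta$ occur on simple abelian varieties. Nor does it identify the components of $N_{g,k}$ through our examples when $g-k$ is odd. We refer to \cite{CG1,CG2} for the codimension of the components of $N_{g,k}$.

\end{document}
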